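\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\id}{{\rm id}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oo}{\overline{\omega}}
\renewcommand{\cong}{\simeq}

\begin{document}

\title{A K3 surface derived equivalent to its complex conjugate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We write down the period of a projective K3 surface which is derived
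equivalent, but not isomorphic, to its complex conjugate. This gives a short
proof of a theorem of Sosna.
\end{abstract}

\maketitle

\section{Introduction}

A Fourier--Mukai partner of a complex projective K3 surface $X$ is a projective
K3 surface $Y$ admitting a $\IC$-linear exact equivalence $\Db(X)\cong\Db(Y)$
of bounded derived categories of coherent sheaves. By the work of Mukai
(\cite{Mukai}) and Orlov (\cite{Orlov}), this relation can be read off from the
transcendental lattices.

Another way to get a new K3 surface from $X$ is to change the base along a field
automorphism $\sigma\in\Aut(\IC)$. The result is the \emph{conjugate}
$X^\sigma$, which sits in a cartesian square
\[
\xymatrix{ X^\sigma \ar[r] \ar[d] & X \ar[d] \\
           \Spec(\IC) \ar[r]^{\sigma^*} & \Spec(\IC).}
\]
When $\sigma$ is complex conjugation we write $\oX$ for $X^\sigma$. The first
sentence of the following statement is the main theorem of Sosna's paper
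\cite{Sosna}.

\medskip

\noindent{\bf Theorem} {\it For some complex projective K3 surface $X$ and some
$\sigma\in\Aut(\IC)$, the surfaces $X$ and $X^\sigma$ are not isomorphic over
$\IC$, although there is a $\IC$-linear exact equivalence
$\Db(X)\cong\Db(X^\sigma)$. One can take $\sigma$ to be complex conjugation and
$X$ of Picard rank one and degree $12$.}

\medskip

\noindent
The idea is to choose a period $\omega=x+iy$ whose real part is a lattice vector
of square $4$ and whose imaginary part is generic. The reflection in $x$ sends
$\omega$ to $-\oo$. A congruence modulo $2$ makes this reflection integral on
the transcendental lattice, which gives the equivalence. Since $y$ is generic,
there are up to sign only two candidates for the action of an isomorphism
$\oX\cong X$ on $H^2$, and neither is integral.

Sosna's proof takes place in the moduli space of K3 surfaces of degree $12$ over
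$\overline{\IQ}$. He shows that the Mukai involution of this space is a
morphism. Using the irreducibility and normality of the space, Stellari's fixed
divisor (\cite{Stellari}) and Bertini's theorem, he finds an invariant
irreducible curve, and he extends the involution of its function field to $\IC$.
The two surfaces are distinguished by the classification of partners in Picard
rank one (\cite{Oguiso}). None of these steps is used below. Beyond basic
surface theory we need only the surjectivity of the period map and the criterion
of Mukai and Orlov, both of which already enter that classification. We note
that Sosna's theorem is quoted in terms of complex conjugates in
\cite[\S1.4]{HT}; the automorphism constructed in \cite{Sosna}, however, fixes
$\overline{\IQ}$ pointwise, so it is not complex conjugation.

The method is closest to that of Oguiso (\cite{Oguiso}), who obtains partners
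from generic periods and from the different ways of completing a transcendental
lattice to the K3 lattice. Reflections are related to Mukai involutions in
\cite{Stellari}, and the effect of complex conjugation on periods is familiar
from the theory of real K3 surfaces (\cite[\S3]{Nikulin}). What we add is the
choice of a period on which a reflection in a \emph{positive} vector acts, up to
sign, as complex conjugation.

Section 2 states the standard facts that we use. The theorem is proved in
Section 3, and Section 4 applies the same proof to abelian surfaces.

\section{K3 surfaces and their periods}

Let $\Lambda=U^{\oplus3}\oplus E_8(-1)^{\oplus2}$ be the K3 lattice, and let
$e_j,f_j$ be the standard basis of the $j$-th copy of $U$, so that
$e_j^2=f_j^2=0$ and $(e_j,f_j)=1$. Forms and maps are extended linearly to
$\Lambda_\IQ$, $\Lambda_\IR$ and $\Lambda_\IC$. We say that a K3 surface $X$ has
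\emph{period} $\omega\in\Lambda_\IC$ if $H^2(X,\IZ)$ has been identified
isometrically with $\Lambda$ in such a way that $H^{2,0}(X)=\IC\omega$. By the
Lefschetz theorem on $(1,1)$-classes, the N\'eron--Severi lattice is then
$\NS(X)=\Lambda\cap\omega^\perp$. Its orthogonal complement in $\Lambda$ is the
\emph{transcendental lattice} $T(X)$. If $\NS(X)$ contains a class of positive
square, then $X$ is projective (\cite[IV, Thm.\ 6.2]{BHPV}).

We use the following two results. For the first see \cite{Todorov} or
\cite[Ch.\ 7, Thm.\ 4.1]{Huy}, and for the second see \cite[Thm.\ 3.3]{Orlov} or
\cite[Thm.\ 5.1]{BM}.

\medskip

\noindent{\bf Theorem (Surjectivity of the period map)} Every
$\omega\in\Lambda_\IC$ with $\omega^2=0$ and $(\omega,\oo)>0$ is the period of a
complex analytic K3 surface.

\medskip

\noindent{\bf Theorem (Mukai, Orlov)} Complex projective K3 surfaces $X$ and $Y$
are Fourier--Mukai partners if there is an isometry $T(X)\to T(Y)$ taking
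$H^{2,0}(X)$ to $H^{2,0}(Y)$.

\begin{lem}\label{conj}
If a projective K3 surface $X$ has period $\omega$, then $\oX$ has period $\oo$.
With this marking, $T(\oX)=T(X)$ as sublattices of $\Lambda$.
\end{lem}

\begin{proof}
Embed $X$ in $\IP^N$. Then $\oX$ is cut out by the conjugate equations, so
conjugating the coordinates gives an antiholomorphic diffeomorphism
$\kappa\colon X\to\oX$. It preserves the orientation because the complex
dimension is even. Hence $\kappa^*\colon H^2(\oX,\IZ)\to H^2(X,\IZ)=\Lambda$ is
an isometry, and it takes $H^{2,0}(\oX)$ to $H^{0,2}(X)=\IC\oo$. The last claim
follows from $\Lambda\cap\omega^\perp=\Lambda\cap\oo^\perp$.
\end{proof}

\section{A special period}

Consider the vectors
\[
x=e_1+2f_1,\qquad h=e_1-2f_1+2e_2+4f_2
\]
of $\Lambda$. They satisfy
\begin{equation}\label{numbers}
x^2=4,\quad h^2=12,\quad (x,h)=0,\quad (f_1,x)=(f_1,h)=1,\quad x-h\in2\Lambda.
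\end{equation}
Let $M$ be the orthogonal complement of $x$ and $h$ in $\Lambda_\IQ$, so that
\[
\Lambda_\IQ=\IQ x\oplus\IQ h\oplus M.
\]
Choose a basis $m_0,\dots,m_{19}$ of $M$ with $m_0=e_3+f_3$. As $m_0^2=2$, the
vector $\sum_j t^jm_j$ has positive square for a sufficiently small
transcendental number $t>0$. Rescale it to a vector $y\in M_\IR$ with $y^2=4$.
The coordinates of $y$ are linearly independent over $\IQ$, which has two
immediate consequences:
\begin{itemize}
\item[(a)] a $\IQ$-linear map from $M$ to a $\IQ$-vector space is zero if its
real extension kills $y$;
\item[(b)] no non-zero real multiple of $y$ lies in $M$.
\end{itemize}

Put $\omega=x+iy$. Then $\omega^2=0$ and $(\omega,\oo)=8$, so $\omega$ is the
period of a K3 surface $X$. A vector $\lambda\in\Lambda$ is orthogonal to
$\omega$ if and only if it is orthogonal to $x$ and $y$. By (a), applied to
$(\lambda,-)$, this means that it is orthogonal to $x$ and $M$. Since $h$ is
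primitive, we get $\NS(X)=\IZ h$. Thus $X$ is projective, of Picard rank one and
degree $12$. By Lemma \ref{conj}, the surface $\oX$ has period $\oo$, and both
surfaces have transcendental lattice $T=\Lambda\cap h^\perp$.

\begin{prop}\label{equiv}
The surfaces $X$ and $\oX$ are Fourier--Mukai partners.
\end{prop}

\begin{proof}
For $\lambda\in T$ we have $(\lambda,x)=(\lambda,x-h)\in2\IZ$. Hence the
reflection in the vector $x\in T$,
\[
s(\lambda)=\lambda-\frac{(\lambda,x)}{2}\,x,
\]
is an isometry of $T$. It satisfies $s(\omega)=-x+iy=-\oo$, so the theorem of
Mukai and Orlov applies.
\end{proof}

\begin{prop}\label{noniso}
The surfaces $X$ and $\oX$ are not isomorphic over $\IC$.
\end{prop}

\begin{proof}
An isomorphism would induce an isometry $\varphi$ of $\Lambda$ with
$\varphi(\omega)=(a+ib)\oo$ for some $a,b\in\IR$, that is,
\[
\varphi(x)=ax+by,\qquad \varphi(y)=bx-ay.
\]
The vector $\varphi(x)$ is rational, hence so is its component $by$ in $M_\IR$.
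By (b) we get $b=0$, and then $\varphi(x)^2=x^2$ gives $a=\pm1$. Replacing
$\varphi$ by $-\varphi$ if necessary, we may assume that $\varphi(x)=-x$ and
$\varphi(y)=y$. By (a), applied to $\varphi-\id$, the map $\varphi$ is the
identity on $M$. It therefore preserves $(\IQ x\oplus M)^\perp=\IQ h$, so
$\varphi(h)=\pm h$.

By \eqref{numbers} we have $f_1=\frac14x+\frac1{12}h+m$ with $m\in M$. Depending
on the sign of $\varphi(h)$, we obtain
\[
f_1-\varphi(f_1)=\tfrac12x\qquad\text{or}\qquad
f_1-\varphi(f_1)=\tfrac12x+\tfrac16h.
\]
The product of this vector with $f_1$ is $\frac12$ or $\frac23$, respectively.
This is impossible, because both vectors lie in $\Lambda$.
\end{proof}

Propositions \ref{equiv} and \ref{noniso} together prove the theorem.

\begin{remark}
A K3 surface of Picard rank one and degree $12$, with ample generator $H$, has
exactly one Fourier--Mukai partner besides itself, namely the moduli space of
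stable sheaves with Mukai vector $(2,H,3)$ (see \cite[Prop.\ 1.10]{Oguiso} and
\cite[\S2.2]{HT}). So $\oX\cong M_X(2,H,3)$, and a posteriori our two surfaces
are exchanged by the same Mukai involution as those in \cite{Sosna}.
\end{remark}

\section{Abelian surfaces}

The analogue of the theorem for abelian surfaces is treated in
\cite[\S5]{Sosna}. As the summand $E_8(-1)^{\oplus2}$ played no role above, we
recover this analogue too.

\begin{prop}
Some complex abelian surface $A$ is derived equivalent over $\IC$, but not
isomorphic, to its complex conjugate $\overline{A}$.
\end{prop}

\begin{proof}
Take $\Lambda=U^{\oplus3}$. Every $\omega\in\Lambda_\IC$ with $\omega^2=0$ and
$(\omega,\oo)>0$ is the period of a two-dimensional complex torus
(\cite{Shioda}), and the criterion of Mukai and Orlov holds as stated for
abelian surfaces (\cite[Thm.\ 5.1]{BM}). The projectivity criterion and Lemma
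\ref{conj} are unchanged. The vectors $x$, $h$, $f_1$ and $m_0$ lie in
$U^{\oplus3}$, so the argument of Section 3 applies, with $M$ now of dimension
$4$.
\end{proof}

\end{document}
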